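\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Hausdorff hyperspaces of $\mathbb R^m$: a direct proof]
{Pseudo-interiors of Hausdorff hyperspaces of $\mathbb R^m$: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{fact}[tw]{Fact}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Ef}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\En}{\mathfrak N}
\newcommand{\Q}{\mathrm Q}
\newcommand{\Qmp}{\Q\setminus 0}
\newcommand{\ps}{\mathrm s}
\newcommand{\psmp}{\ps\setminus 0}
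\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bal}{\operatorname{B}}
\newcommand{\clbal}{\overline{\operatorname{B}}}
\newcommand{\cld}{\operatorname{Cld}}
\newcommand{\bcl}{\operatorname{Bd}}
\newcommand{\nwd}{\operatorname{Nwd}}
\newcommand{\perf}{\operatorname{Perf}}
\newcommand{\Cantor}{\operatorname{Cantor}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{abstract}
Let $\bcl_H(\Rm)$ be the space of nonempty compact subsets of $\Rm$ with the Hausdorff metric. Kubi\'s and Sakai proved that the nowhere dense sets, the perfect sets, the Cantor sets and the null sets each lie in $\bcl_H(\Rm)$ as the pseudo-interior lies in the punctured Hilbert cube, and that so does $\bcl(D)$ for certain dense $G_\delta$ sets $D\subs\Rm$. We give a short proof in which one explicit deformation serves all these subspaces and all $m$. It applies to every dense $G_\delta$ set $D$ with dense complement. The same tools show that every nonseparable component of the hyperspace $\cld_H(\Rm)$ of nonempty closed sets is homeomorphic to $\ell_2(2^{\aleph_0})$.
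\end{abstract}

\maketitle

\section*{Introduction}

For a metric space $X$, let $\cld(X)$ be the family of its nonempty closed subsets and $\bcl(X)$ the subfamily of bounded ones. Both carry the Hausdorff distance $d_H$, which may be infinite on $\cld(X)$. The resulting spaces are also written $\cld_H(X)$ and $\bcl_H(X)$. Let $\Q=[-1,1]^\omega$ be the Hilbert cube and $\ps=(-1,1)^\omega$ its pseudo-interior. Removing the origin from them gives $\Qmp$ and $\psmp$. The symbol $\approx$ means ``is homeomorphic to'', for spaces and for pairs.

By the theorem of Curtis and Schori \cite{CS}, the hyperspace of a nondegenerate Peano continuum is a Hilbert cube, and Curtis \cite{Cu} showed that $\bcl_H(\Rm)\approx\Qmp$. One may then ask which families of sets correspond to the pseudo-interior. Kroonenberg \cite{Kr} found such families in the hyperspaces of the interval and of the Hilbert cube. Curtis and Michael \cite{CM} showed that the nowhere dense compacta form one in the hyperspace of any nondegenerate Peano continuum. Kubi\'s and Sakai \cite{KS} studied the following subspaces of $\bcl_H(\Rm)$:
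\begin{itemize}
\item $\nwd(\Rm)$ --- the compacta with empty interior;
\item $\perf(\Rm)$ --- the compacta without isolated points;
\item $\Cantor(\Rm)$ --- the topological Cantor sets;
\item $\En(\Rm)$ --- the Lebesgue null compacta;
\item $\bcl(D)$, for a dense set $D\subs\Rm$ --- identified, by taking closures, with the family of compacta $A$ in which $A\cap D$ is dense.
\end{itemize}
Their main result \cite[Theorem 5.1]{KS} is that $\pair{\bcl(\Rm)}{\Ef}\approx\pair{\Qmp}{\psmp}$ for each of these subspaces $\Ef$. Here $D$ is a dense $G_\delta$ set with dense complement, required to have the form $D'\times\R$ when $m>1$. Banakh and Voytsitskyy \cite{BV} characterized the metric spaces $X$ with $\bcl_H(X)\approx\ell_2$. Their theorem identifies the space $\bcl_H(D)$ without the product assumption, but not its position in $\bcl_H(\Rm)$.

The purpose of this note is to give a simpler proof of the theorem of Kubi\'s and Sakai (Theorem \ref{main}). We approximate a compactum $A$ by a finite set $h(A,t)$, given by a formula, and form a single Minkowski sum
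$$\Phi(A,t)=h(A,t)+P(A,t).$$
The small pattern $P(A,t)$ consists of a point, a ball and a convergent sequence, placed from left to right. The point and the ball keep $\Phi(A,t)$ outside the subspaces above, and every tail of the sequence determines $A$. The absorption property that characterizes $\Q\setminus\ps$ then follows in a few lines.

The proof in \cite{KS} uses a homotopy density theorem for Lawson semilattices, the strong universality of $\Q$-manifolds, an inductively built deformation off a Z-set, and three separate deformations of the hyperspace. None of these is needed here. Apart from the theorem of Curtis, we quote only textbook facts about Z-sets in $\Q$. The product assumption on $D$ disappears as well, which answers Question~1 of \cite{KS}.

The scheme of attaching small codes to finite approximations, at a scale proportional to the distance from a set that must stay fixed, is well known. See Dijkstra, van Mill and Mogilski \cite{DMM}, Gladdines and van Mill \cite{GM}, and the account in \cite[\S3]{KrSa}. Our $\Phi$ is a strict deformation in the sense of \cite{KS}, where codes accumulating at a point also occur. The existence of deformations through finite sets goes back to Curtis and Nguyen To Nhu \cite{CN}; for discrete sets see \cite{KuSaY}, and for finite sets meeting a given dense set see \cite[Lemma 5.6]{KS}. What we add is the formula for $h$ and a pattern that treats all cases together.

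Kubi\'s and Sakai also proved \cite[Theorem 6.1]{KS} that the nonseparable components of $\cld_H(\R)$, with three possible exceptions, are homeomorphic to $\ell_2(2^{\aleph_0})$. The map $h$ gives a short proof of this too, for every $m$ and with no exceptions (Theorem \ref{nonsep}). This answers Questions 2 and 3 of \cite{KS}.

\section{Preliminaries}

Maps are continuous, and $m\ge1$ is fixed. For a point or a set $A$ in $\Rm$, we write $\bal(A,r)$ and $\clbal(A,r)$ for the sets of points at distance $<r$ and $\le r$ from $A$. In particular, $\clbal(x,0)=\{x\}$.

A closed set $K\subs\Q$ is a \emph{Z-set} if $\id_\Q$ is a uniform limit of maps into $\Q\setminus K$. A \emph{$Z_\sigma$-set} is a countable union of Z-sets. Points are Z-sets, Z-sets are nowhere dense, and a compact subset of a $Z_\sigma$-set is a Z-set. For these statements, for $\psmp\approx\ell_2$, and for the next two facts, see \cite[Chapter 6]{vM}. The choice of a compatible metric on $\Q$ is immaterial.

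\begin{fact}[Homeomorphism extension]\label{ext}
For every $\eps>0$ there is $\delta>0$ such that each homeomorphism between Z-sets of $\Q$ which moves points by less than $\delta$ extends to a homeomorphism of $\Q$ which moves points by less than $\eps$.
\end{fact}

\begin{fact}[Uniqueness of absorbers]\label{abs}
Let $X$ be a $Z_\sigma$-set in $\Q$. Suppose that for all Z-sets $K,L$ there are homeomorphisms of $\Q$, arbitrarily close to the identity, which fix $K$ pointwise and send $L\setminus K$ into $X$. Then $\pair{\Q}{\Q\setminus X}\approx\pair\Q\ps$.
\end{fact}

We use them in the following punctured form.

\begin{prop}\label{crit}
Let $X\subs\Qmp$ be a $Z_\sigma$-set in $\Q$. Suppose that for every closed set $K\ni0$ there are embeddings $g\colon\Q\to\Q$, arbitrarily close to the identity, which fix $K$ pointwise and send $\Q\setminus K$ into $X$. Then $\pair{\Qmp}{(\Qmp)\setminus X}\approx\pair{\Qmp}{\psmp}$.
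\end{prop}

\begin{proof}
Let $K,L$ be Z-sets. We may assume that $0\notin L\setminus K$. Indeed, otherwise pick $z\notin K\cup L$ near $0$. By Fact \ref{ext}, a small homeomorphism fixes $K$ and sends $z$ to $0$, and we replace $L$ by its image.

Now take $g$ for the set $K\cup\{0\}$. The compact set $g[K\cup L]$ lies in $K\cup X$, so it is a Z-set. By Fact \ref{ext}, $g\restriction K\cup L$ extends to a small homeomorphism of $\Q$. Thus Fact \ref{abs} gives a homeomorphism of $\Q$ carrying $\Q\setminus X$ onto $\ps$. It sends $0$ to a point of $\ps$, which we move back to $0$ by a coordinatewise homeomorphism of $\Q$.
\end{proof}

\section{Borel classes of the hyperspaces}

The following is essentially contained in \cite[\S2]{KS}; we include the short proof.\footnote{The equality $\Cantor(\Rm)=\perf(\Rm)\cap\nwd(\Rm)$ used there is valid only for $m=1$, so we argue differently for Cantor sets.}

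\begin{prop}\label{gdelta}
The sets $\nwd(\Rm)$, $\perf(\Rm)$, $\Cantor(\Rm)$, $\En(\Rm)$ and $\bcl(D)$, for a dense $G_\delta$ set $D\subs\Rm$, are $G_\delta$ in $\bcl_H(\Rm)$.
\end{prop}

\begin{proof}
Write $D=\bigcap_{j\ge1}W_j$ with $W_j$ open, and let $U$ range over a countable base of nonempty open sets in $\Rm$. A compactum $A$ belongs to
\begin{itemize}
\item $\nwd(\Rm)$ iff $U\not\subs A$ for all $U$;
\item $\perf(\Rm)$ iff, for all $U$, the set $A\cap U$ is empty or has at least two points;
\item $\Cantor(\Rm)$ iff it is perfect and, for all $j$, it is covered by finitely many disjoint open sets of diameter $<1/j$;
\item $\En(\Rm)$ iff, for all $j$, it lies in an open set of measure $<1/j$;
\item $\bcl(D)$ iff, for all $U$ and $j$, either $A\cap U=\emptyset$ or $A\cap U\cap W_j\ne\emptyset$.
\end{itemize}
The last equivalence is Baire's theorem in $A$. For fixed $U$ and $j$, each condition on $A$ is open, or is the disjunction of an open condition and the closed condition $A\cap U=\emptyset$.
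\end{proof}

\section{Discrete approximations}

We approximate $A$ by letting each nearby point of a net send out particles toward its neighbors. As $A$ recedes, the particles return to their source. By then the source is occupied by a particle from another point, so it can be switched off continuously. Taking the net in hyperbolic space handles all scales at once.

\begin{lm}\label{disc}
Let $E$ be dense in $\Rm$. There are an integer $N\ge1$ and a map $h\colon\cld_H(\Rm)\times(0,\infty)\to\cld_H(\Rm)$ such that, for all $A$ and $t$:
\begin{enumerate}
\item[(a)] $h(A,t)\subs\clbal(A,t)$ and $A\subs\clbal(h(A,t)\cap E,t)$;
\item[(b)] each closed ball of radius $t$ contains at most $N$ points of $h(A,t)$.
\end{enumerate}
In particular, $h(A,t)$ is finite whenever $A$ is bounded.
\end{lm}

\begin{proof}
Give $\Hyp=\Rm\times(0,\infty)$ the hyperbolic metric $d^*$, and write $\bar p$ for the projection of $p\in\Hyp$ to $\Rm$. Closed $d^*$-balls are compact, the transformations $(x,r)\mapsto(a+tx,tr)$ are isometries acting transitively, and
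\begin{equation}\label{hyp}
d^*((a,t),(a',t'))\le |a-a'|/t+|\log(t'/t)|.
\end{equation}
By the first two properties, there is a constant $c$ such that
\begin{equation}\label{const}
d^*(p,(a,t))\le5\ \Longrightarrow\ |\bar p-a|\le ct.
\end{equation}
It suffices to obtain (a) and (b) with all radii equal to $ct$, and then to rescale $t$.

Let $\Lambda$ be a maximal subset of $E\times(0,\infty)$ whose points are at mutual distance at least $1$. The number of points of $\Lambda$ in a $d^*$-ball is bounded in terms of the radius alone. Since $E$ is dense, every point of $\Hyp$ is within $1$ of a point of $\Lambda$. For $p\in\Lambda$ put $\delta_p=d^*(p,A\times\{t\})$, and define
$$h(A,t)=\bigcup_{\delta_p\le2}T_p,\qquad
T_p=\bigl\{\bar p+\min\{1,2-\delta_p\}(\bar q-\bar p): q\in\Lambda,\ d^*(p,q)\le3\bigr\}.$$
Suppose that $\delta_p\le2$. Choose $a\in A$ with $d^*(p,(a,t))\le2$, and $o\in\Lambda$ with $d^*(o,(a,t))\le1$. Then $d^*(o,p)\le3$, so
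\begin{equation}\label{source}
\bar p\in T_o\quad\text{and}\quad\delta_o\le1.
\end{equation}
By \eqref{const}, all the points $\bar p,\bar q$ in the definition of $T_p$ lie in $\clbal(a,ct)$. Hence $T_p\subs\clbal(a,ct)$ and $|\bar q-\bar p|\le2ct$.

This gives the first inclusion in (a). For the second, given $a\in A$, take $o\in\Lambda$ within $1$ of $(a,t)$. Then $\bar o\in T_o\cap E$ and $|\bar o-a|\le ct$.

If $T_p$ meets $\clbal(x,ct)$, then the point $a$ chosen for $p$ satisfies $|a-x|\le2ct$, so $d^*(p,(x,t))\le2+2c$ by \eqref{hyp}. Both the number of such $p$ and the size of each $T_p$ are bounded independently of $A,t,x$. This proves (b), and shows that $h(A,t)$ is closed.

For continuity, let primes refer to a second pair $(A',t')$ with
$$\eta=d_H(A,A')/\min\{t,t'\}+|\log(t'/t)|\le1.$$
By \eqref{hyp}, $|\delta_p-\delta'_p|\le\eta$ for all $p$. Let $y\in T_p$, where $\delta_p\le2$. If $\delta'_p\le2$, then $y$ is within $2ct\eta$ of the corresponding point of $T'_p$. If $\delta'_p>2$, then $2-\delta_p<\eta$, so $y$ is within $2ct\eta$ of $\bar p$. By \eqref{source}, $\bar p\in T_o$ with $\delta'_o\le2$, so the first case applies to $\bar p$. In both cases $y$ is within $4ct\eta$ of $h(A',t')$. By symmetry,
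\[d_H(h(A,t),h(A',t'))\le4c\eta\max\{t,t'\}.\qedhere\]
\end{proof}

\section{Pseudo-interiors of $\bcl_H(\Rm)$}

We can now prove the theorem of Kubi\'s and Sakai, with no product assumption on $D$.

\begin{tw}\label{main}
Let $D$ be a dense $G_\delta$ set in $\Rm$ with dense complement, and let $\Ef$ be any of
$$\nwd(\Rm),\quad\perf(\Rm),\quad\Cantor(\Rm),\quad\En(\Rm),\quad\bcl(D).$$
Then $\pair{\bcl(\Rm)}{\Ef}\approx\pair{\Qmp}{\psmp}$. In particular, $\Ef\approx\ell_2$.
\end{tw}

Let $\nu^m_k$ be the set of points of $\Rm$ with at most $k$ rational coordinates. For $k<m$ it is dense, and its complement is a dense countable union of affine subspaces. This gives the following, including the case $k=m-1\ge1$ left open in \cite{KS}.

\begin{wn}
If $0\le k<m$, then $\pair{\bcl(\Rm)}{\bcl(\nu^m_k)}\approx\pair{\Qmp}{\psmp}$.
\end{wn}

The embeddings required by Proposition \ref{crit} come from one lemma.

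\begin{lm}\label{code}
Let $E$ be dense in $\Rm$. There is a map $\Phi\colon\bcl_H(\Rm)\times(0,\infty)\to\bcl_H(\Rm)$ such that:
\begin{enumerate}
\item[(i)] $d_H(\Phi(A,t),A)\le8t$;
\item[(ii)] $\Phi(A,t)$ has an interior point, and an isolated point belonging to $E$;
\item[(iii)] $\Phi(A,t)=\Phi(A',t')$ implies $A=A'$.
\end{enumerate}
\end{lm}

\begin{proof}
Take $h$ from Lemma \ref{disc}. Let $e=(1,0,\dots,0)$, let $\pi\colon\Rm\to\R$ be the first coordinate, and let $(x_n)_{n\ge1}$ be a dense sequence in $\Rm$. The numbers
$$u_n(A)=4^{-n}\bigl(1+\min\{1,\dist(x_n,A)\}\bigr)$$
lie in the pairwise disjoint intervals $I_n=[4^{-n},2\cdot4^{-n}]$. Every tail of $(x_n)$ is dense, so every tail of $(u_n(A))$ determines the function $\min\{1,\dist(\cdot,A)\}$, and hence its zero set $A$. Define
\begin{align*}
C(A,t)&=\{0\}\cup\{\min\{t,u_n(A)\}:n\ge1\},\\
P(A,t)&=\{0\}\cup\clbal(4te,t)\cup\{(7t-v)e:v\in C(A,t)\},\\
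\Phi(A,t)&=h(A,t)+P(A,t).
\end{align*}
These sets are compact. They depend continuously on $(A,t)$, because all the $u_n$ are $1$-Lipschitz. Since $0\in P(A,t)\subs\clbal(0,7t)$, we have (i). Below, $H$ denotes the finite set $h(A,t)$.

(ii) Clearly $\Phi(A,t)$ contains a ball. Let $\mu=\min\pi[A]$. By Lemma \ref{disc}(a), we have $\pi\ge\mu-t$ on $H$, and some $b\in H\cap E$ has $\pi(b)\le\mu+t$. As $\pi\ge3t$ on $P(A,t)\setminus\{0\}$, the part of $\Phi(A,t)$ in the half-space $\pi<\mu+2t$ is contained in $H$. So $b$ is isolated in $\Phi(A,t)$.

(iii) Project $\Phi(A,t)$ to the first axis and measure distances from the right end. This gives the set
$$Y=\max\pi[\Phi(A,t)]-\pi[\Phi(A,t)]
=G+\bigl(C(A,t)\cup[2t,4t]\cup\{7t\}\bigr),$$
where $G=\max\pi[H]-\pi[H]$ is a finite subset of $[0,\infty)$ containing $0$. Near $0$, the set $Y$ therefore coincides with $C(A,t)$. Thus $Y\cap I_n=\{u_n(A)\}$ for all large $n$. If $\Phi(A,t)=\Phi(A',t')$, it follows that $u_n(A)=u_n(A')$ for all large $n$, whence $A=A'$.
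\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=\bcl_H(\Rm)$ and $X=M\setminus\Ef$. Since $M\approx\Qmp$ by \cite{Cu}, we may identify the one-point compactification $M\cup\{\infty\}$ with $\Q$ so that $\infty$ is the origin. We give it the usual metric (cf.\ \cite{Vo})
$$\rho(A,\infty)=\frac1{1+d_H(A,\{0\})},\qquad
\rho(A,B)=\min\{d_H(A,B),\ \rho(A,\infty)+\rho(B,\infty)\},$$
so that $\rho\le d_H$ on $M$. Take $h$ and $\Phi$ for $E=\Rm\setminus D$. We check the two hypotheses of Proposition \ref{crit}.

Let $S$ be the closed unit ball if $\Ef=\bcl(D)$. Otherwise, let $S$ be the middle-thirds Cantor set on the first axis. Then $h(A,t)+tS$ is a finite union of balls, respectively a null Cantor set, so it belongs to $\Ef$. It is within $2t$ of $A$. Hence $A\mapsto h(A,t)+tS$, extended by $\infty\mapsto\infty$, is a map $\Q\to\Q\setminus X$ which is $2t$-close to the identity. As $X$ is $\sigma$-compact by Proposition \ref{gdelta}, it is a $Z_\sigma$-set in $\Q$.

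Now let $K\ni\infty$ be closed and let $\eps>0$. Let $g$ be the identity on $K$, and put
$$g(A)=\Phi\bigl(A,\tfrac19\min\{\eps,\rho(A,K)\}\bigr)\quad\text{for }A\notin K.$$
By (i), $\rho(g(A),A)<\min\{\eps,\rho(A,K)\}$ for $A\notin K$. So $g$ is continuous, is $\eps$-close to the identity, and maps $\Q\setminus K$ into itself. By (iii) it is one-to-one, hence an embedding.

Finally, a compactum with an interior point is not nowhere dense, not null and not a Cantor set. A compactum with an isolated point outside $D$ belongs neither to $\perf(\Rm)$ nor to $\bcl(D)$. So (ii) gives $g[\Q\setminus K]\subs X$, and Proposition \ref{crit} applies.
\end{proof}

\section{Nonseparable components of $\cld_H(\Rm)$}

If $A,B\in\cld(\Rm)$ and $r=d_H(A,B)<\infty$, then
$$\lambda\mapsto\{a+\lambda(b-a):a\in A,\ b\in B,\ |a-b|\le r\},\qquad 0\le\lambda\le1,$$
is an $r$-Lipschitz path from $A$ to $B$. So the components of $\cld_H(\Rm)$ are the classes of sets at finite distance from one another. One of them is the separable space $\bcl_H(\Rm)$, and the others consist of unbounded sets.

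\begin{tw}\label{nonsep}
Every component $\Ha$ of $\cld_H(\Rm)$ other than $\bcl(\Rm)$ is homeomorphic to $\ell_2(2^{\aleph_0})$.
\end{tw}

We quote the same two results as \cite{KS}. First, each component of $\cld_H(\Rm)$ is an absolute retract \cite[Theorem A]{KuSaY}. Second, Toru\'nczyk's characterization of Hilbert spaces \cite{To81,To85} has the following special case.

\begin{fact}\label{tor}
Let $\pair Xd$ be a complete metric absolute retract of weight at most $2^{\aleph_0}$. Suppose that for every map $\alpha\colon X\to(0,1)$ there are $2^{\aleph_0}$ maps $f_x\colon X\to X$ such that $d(f_x(a),a)<\alpha(a)$ for all $a\in X$ and the indexed family of images $f_x[X]$ is discrete. Then $X\approx\ell_2(2^{\aleph_0})$.
\end{fact}

To separate the maps $f_x$, we make a set thick in some regions and discrete in others.

\begin{proof}[Proof of Theorem \ref{nonsep}]
The metric space $\Ha$ is complete and has cardinality at most $2^{\aleph_0}$, so it remains to construct the maps $f_x$. Fix $A_0\in\Ha$, and choose points $z_n\in A_0$, $n\ge1$, such that the balls $\bal(z_n,n)$ are pairwise disjoint. Let $x$ range over a family of $2^{\aleph_0}$ infinite sets of positive integers with pairwise finite intersections. Take $h$ and $N$ from Lemma \ref{disc} with $E=\Rm$. Given $\alpha$, put $t(A)=\alpha(A)/3$ and
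\begin{align*}
w_x(p)&=\min\Bigl\{1,\ \dist\Bigl(p,\Rm\setminus\bigcup_{n\in x}\bal(z_n,n)\Bigr)\Bigr\},\\
f_x(A)&=\bigcup_{p\in h(A,t(A))}\clbal\bigl(p,t(A)w_x(p)\bigr).
\end{align*}
The union is locally finite, hence closed, and $d_H(f_x(A),A)\le2t(A)<\alpha(A)$. Since $w_x$ is $1$-Lipschitz, $f_x\colon\Ha\to\Ha$ is continuous. We claim that for $x\ne y$ and $A,A'\in\Ha$,
\begin{equation}\label{sep}
d_H(f_x(A),f_y(A'))\ge\frac r{2N},\quad\text{where } r=\min\{t(A),t(A')\}.
\end{equation}

Choose $n\in x\setminus y$ with $n>d_H(A,A_0)+4$. Some $p\in h(A,t(A))$ is within $d_H(A,A_0)+1$ of $z_n$, so $\clbal(p,3)\subs\bal(z_n,n)$. Then $w_x(p)=1$, and $f_x(A)$ contains $\clbal(p,r)$. On the other hand, $w_y$ vanishes on $\clbal(p,3)$. So $f_y(A')\cap\clbal(p,r)$ lies in $h(A',t(A'))$ and has at most $N$ points. The ball $\clbal(p,r)$ contains $N+1$ disjoint open balls of radius $r/(2N)$, and one of them must miss $f_y(A')$. This proves \eqref{sep}.

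Suppose that the family of images is not discrete at some $B\in\Ha$. Then there are $x_i\ne y_i$ and $A_i,A_i'\in\Ha$ such that $f_{x_i}(A_i)\to B$ and $f_{y_i}(A'_i)\to B$. By \eqref{sep}, after interchanging the roles for some $i$, we have $t(A_i)\to0$. Then $A_i\to B$, and so $t(B)=0$, a contradiction.
\end{proof}

\section{An open problem}

Both $h$ and $\Phi$ use the linear structure of $\Rm$, so our proof does not decide the following.

\begin{question}
Let $X$ be a nondegenerate Peano continuum, and let $D\subs X$ be a dense $G_\delta$ set with dense complement. Is $\pair{\bcl(X)}{\bcl(D)}$ homeomorphic to $\pair\Q\ps$?
\end{question}

\end{document}
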